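\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}
\newcommand{\op}{\operatorname}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cM}{\mathcal M}
\newenvironment{claim}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\newenvironment{note}[1]{\par\medskip\noindent\textbf{#1.}\ }{\par\medskip}

\title{A Volume Entropy Gap and the Modified Milnor Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Rong and Xu showed that if no finitely presented group has intermediate growth, then a compact $n$-manifold $M$ with $\op{Ric}_M\ge-(n-1)$, $\op{diam}(M)\le d$ and volume entropy $h(M)<\epsilon(n,d)$ has a virtually nilpotent fundamental group. We prove an unconditional theorem which contains theirs. Such an $M$ always has $h(M)=0$, and $\pi_1(M)$ either maps onto one of finitely many finitely presented groups of intermediate growth or, modulo a finite normal subgroup, has a nilpotent subgroup of bounded index. The finite subgroup cannot be omitted, which answers a question of the same authors negatively. The gap comes from a stronger fact: when the universal covers converge, with or without collapsing, the entropies converge with relative error tending to zero. The results also hold for RCD spaces.
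\end{abstract}

\maketitle

\section*{0. Introduction}

Let $\Gamma$ be a group with a finite symmetric generating set $S\ni e$. It has polynomial growth if $\#S^k$ is bounded by a polynomial in $k$, and subexponential growth if $\frac1k\ln\#S^k\to0$. Subexponential growth which is not polynomial is called intermediate. By Gromov's theorem (\cite{Gr}), polynomial growth is equivalent to virtual nilpotency. We call $\Gamma$ $w$-nilpotent if it has a nilpotent subgroup of index at most $w$. Groups of intermediate growth exist (\cite{Gri}), but no finitely presented example is known.

\begin{note}{Milnor Problem 0.1}
Is every finitely presented group of subexponential growth virtually nilpotent?
\end{note}

The volume entropy of a compact Riemannian manifold $M$, with universal cover $(\tilde M,\tilde p)$, is (\cite{Man})
$$h(M)=\lim_{R\to\infty}\frac{\ln\op{vol}(B_R(\tilde p))}{R}.$$
It vanishes exactly when $\pi_1(M)$ has subexponential growth. Chen, Rong and Xu proposed the following.

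\begin{note}{Nilpotency Conjecture 0.2 (\cite{CRX})}
There is $\epsilon(n,d)>0$ such that $\pi_1(M)$ is virtually nilpotent for every compact $n$-manifold $M$ with $\op{Ric}_M\ge-(n-1)$, $\op{diam}(M)\le d$ and $h(M)<\epsilon(n,d)$.
\end{note}

Their main theorem says that this conjecture holds if and only if Problem 0.1 has a positive answer. Two questions were left open in \cite{CRX}. The first, attributed there to Honda, is whether $h(M)<\epsilon(n,d)$ forces $h(M)=0$. They verified this under extra hypotheses, such as a lower volume bound, absence of conjugate points, or a splitting or polynomial isoperimetric condition on a quotient of $\pi_1(M)$. The second (\cite[Problem 7.1]{CRX}) is whether the index in Conjecture 0.2 can be bounded in terms of $n$ and $d$. We answer both, and we describe $\pi_1(M)$ without assuming anything about Problem 0.1.

For an integer $n\ge2$ and $d>0$, let $\cM(n,d)$ be the class of compact $\op{RCD}(-(n-1),n)$ spaces of diameter at most $d$, with $\op{vol}$ denoting the reference measure. It contains all closed $n$-manifolds with $\op{Ric}\ge-(n-1)$ and diameter at most $d$, and the reader may think only of these.

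\begin{claim}{Theorem 0.3}
Given $n$ and $d$, there are constants $\epsilon,w>0$ and a finite list $\mathcal F$ of finitely presented groups of subexponential growth with the following property. Let $M\in\cM(n,d)$ satisfy $h(M)<\epsilon$, and let $\Gamma=\pi_1(M)$. Then:

\noindent{\rm(0.3.1)} $h(M)=0$.

\noindent{\rm(0.3.2)} $\Gamma$ has normal subgroups $N\subset\Gamma'$ such that $N$ is finitely generated and nilpotent, $\Gamma/N$ is isomorphic to a member of $\mathcal F$, $[\Gamma:\Gamma']\le w$, and $N/\op{Tor}(N)$ lies in the $n$-th term of the upper central series of $\Gamma'/\op{Tor}(N)$.

\noindent{\rm(0.3.3)} Either both $\Gamma/N$ and $\Gamma$ have intermediate growth, or $\Gamma$ is virtually nilpotent and $\Gamma/\op{Tor}(N)$ is $w$-nilpotent.
\end{claim}

Here $\op{Tor}(N)$ is the torsion subgroup of $N$, which is finite. A positive answer to Problem 0.1 excludes the first case of (0.3.3), and one recovers the nontrivial implication in the main theorem of \cite{CRX}. Theorems 0.8, 0.9 and 7.3 of that paper follow as well. We do not decide Problem 0.1. Since every finitely presented group is the fundamental group of a closed $4$-manifold, the first case of (0.3.3) cannot be removed without deciding it.

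We obtain (0.3.1) from a result about all values of the entropy. If $Y$ is a proper geodesic space with a cocompact isometry group, let $h(Y)$ be the exponential growth rate of the largest cardinality of a $1$-separated subset of an $R$-ball. For $Y=\tilde M$ this is the number $h(M)$ above.

\begin{claim}{Theorem 0.4}
Let $M_i\in\cM(n,d)$, and assume that $(\tilde M_i,\tilde p_i)$ converges to $(Y,p)$ in the pointed Gromov--Hausdorff sense. Then for every $\eta>0$ and all large $i$,
$$(1-\eta)\,h(Y)\le h(M_i)\le(1+\eta)\,h(Y).$$
In particular $h(M_i)\to h(Y)$, and if $h(Y)=0$ then $h(M_i)=0$ for all large $i$.
\end{claim}

As a consequence, the limit defining $h(M)$ is uniform on $\cM(n,d)$.

\begin{claim}{Corollary 0.5}
For every $\eta>0$ there is $R(n,d,\eta)$ such that for all $M\in\cM(n,d)$, $\tilde p\in\tilde M$ and $R\ge R(n,d,\eta)$,
$$\left|h(M)-\frac1R\ln\frac{\op{vol}(B_R(\tilde p))}{\op{vol}(B_1(\tilde p))}\right|<\eta.$$
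\end{claim}

\begin{note}{Remark 0.6}
Continuity of entropy was known under a uniform lower bound on the systole (\cite{Re}) and for certain actions on Gromov hyperbolic spaces (\cite{Ca}); see \cite{CS} for collapsing and entropy in the CAT(0) setting. In Theorem 0.4 it is essential that the covers be universal. The normal covers of a Sol manifold with deck groups $(\Z/k)^2\rtimes\Z$ have linear growth, but they converge to Sol. Convergence of the $M_i$ themselves is not enough either, since Sol manifolds and flat tori can collapse to the same circle.
\end{note}

Let us describe the proof. Put $\Gamma_i=\pi_1(M_i)$. By \cite{FY}, a subsequence converges equivariantly:
$$(\tilde M_i,\tilde p_i,\Gamma_i)\xrightarrow{\ GH\ }(Y,p,G).\eqno(0.7)$$
Here $G$ is a Lie group, and its identity component $G_0$ is nilpotent (\cite{W2}; see also Lemma 3.1). Let $T$ be the maximal compact subgroup of $G_0$. It is a torus, normal in $G$, and $G_0/T$ is simply connected.

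We need three pieces of notation. For an isometry $g$, let $|g|$ be the displacement of the base point. For an element $\lambda$ of a discrete quotient group, $|\lambda|$ is the least $|g|$ over all lifts $g$ of $\lambda$. Next, let $E$ be a Lie group whose identity component $L$ is simply connected and nilpotent. We write $\rho_E$ for the direct sum of the composition factors of the adjoint representation of $E$; it is a representation of $E/L$. Finally, for a linear map $A$ of a Euclidean space with singular values $\sigma_j$, put
$$J(A)=\prod_j\max\{1,\sigma_j\}.$$
This is the norm of $A$ on the exterior algebra, so a change of inner product alters $J$ by a bounded factor.

\begin{claim}{Theorem 0.8}
In the situation {\rm(0.7)},
$$h(Y)=\lim_{R\to\infty}\frac1R\ln\sum_{\lambda\in G/G_0,\ |\lambda|\le R}J(\rho_{G/T}(\lambda)).$$
\end{claim}

An entropy formula for a family of solvable groups $\R^k\rtimes\R$ is given in \cite{Ga}. To prove the upper bound in Theorem 0.8 we cut paths into long blocks, as Zheng did in showing that FC-central extensions preserve subexponential growth (\cite[Lemma 3.1]{Zh}). For manifolds, (0.3.1) could also be approached by combining her lemma with \cite[Lemma 2.1]{CRX}. That route says nothing about positive entropy.

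Most of our work goes into showing that the same formula nearly computes $h(M_i)$. For this we embed $\Gamma_i$, up to a finite kernel, as a lattice in a Lie group close to $G/T$. We write $\Gamma_i(R)=\{\gamma\in\Gamma_i:|\gamma|\le R\}$, and likewise for other groups of isometries.

\begin{claim}{Theorem 0.9}
Assume {\rm(0.7)}. After passing to a subsequence, there are a finitely presented group $\Lambda$, an epimorphism $\Lambda\to G/G_0$ with finite kernel, a constant $R_0$, and commutative diagrams with exact rows
$$\begin{CD}
1@>>>N_i@>>>\Gamma_i@>{\pi_i}>>\Lambda@>>>1\\
@.@VVV@VV{\Psi_i}V@|@.\\
1@>>>L_i@>>>E_i@>>>\Lambda@>>>1.
\end{CD}$$
Here $N_i$ is finitely generated and nilpotent, and $E_i$ is a Lie group whose identity component $L_i$ is simply connected and nilpotent of dimension at most $n$. They satisfy:

\noindent{\rm(0.9.1)} $\ker\Psi_i=\op{Tor}(N_i)$, and $\Psi_i(N_i)$ is a lattice in $L_i$.

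\noindent{\rm(0.9.2)} $\rho_{E_i}$ and $\rho_{G/T}$ are isomorphic representations of $\Lambda$.

\noindent{\rm(0.9.3)} Let $|\cdot|_i$ and $|\cdot|$ be the lengths on $\Lambda$ coming from $\Gamma_i$ and from $G/G_0$. For every $\delta>0$ there is $C$ such that, for all large $i$ and all $\lambda\in\Lambda$,
$$|\lambda|_i\le(1+\delta)|\lambda|+C,\qquad|\lambda|\le(1+\delta)|\lambda|_i+C.$$

\noindent{\rm(0.9.4)} There are compact identity neighborhoods $B_i\subset L_i$ such that, for every $r$ and all $i\ge i(r)$,
$$B_i\,\Psi_i(\gamma)\subset\Psi_i(N_i(R_0)\gamma)\,B_i\qquad\text{for all }\gamma\in\Gamma_i(r).$$
\end{claim}

For manifolds, Kapovitch and Wilking (\cite[Theorems 6 and 7]{KW}) constructed the top row and proved that only finitely many quotients and representations occur. Theorem 0.9 identifies the representation with that of the limit group and gives the metric control needed for counting.

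Our last result shows that $\op{Tor}(N)$ cannot be omitted from (0.3.3). Thus \cite[Problem 7.1]{CRX} has a negative answer, even under two-sided sectional curvature bounds.

\begin{claim}{Theorem 0.10}
For each $n\ge5$ there is $d>0$ such that, for every $w$, some closed $n$-manifold $M$ with $|\op{sec}_M|\le1$, $\op{diam}(M)\le d$ and $h(M)=0$ has a virtually abelian fundamental group which is not $w$-nilpotent.
\end{claim}

The sections are arranged as follows.

Section 1 contains background material and two volume estimates in Lie groups.

Section 2 proves Theorem 0.8, and derives Theorems 0.3 and 0.4 and Corollary 0.5 from Theorem 0.9.

Section 3 outlines the proof of Theorem 0.9 and carries out its first step.

Section 4 completes that proof.

Section 5 proves Theorem 0.10.

\section*{1. Preliminaries}

\subsection*{a. Entropy of cocompact actions}

Let $(X,p)$ be a proper geodesic space, and let $G$ be a closed group of isometries with $\op{diam}(X/G)\le d$. The sets $G(R)$ are compact. Cutting a geodesic into $k$ pieces and moving the cut points to the orbit $Gp$ gives
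$$G(kr)\subset G(r+2d)^k\qquad(r>0,\ k\in\mathbb N).\eqno(1.1)$$

Let $\fm$ be a $G$-invariant Radon measure on $X$ with $\fm(B_1(p))>0$. The balls of any fixed radius larger than $d+1$ have measure between two positive constants. Hence the exponential growth rate of $\fm(B_R(p))$ is $h(X)$. This applies to the image of a left Haar measure $\mu$ under $g\mapsto gp$, so $h(X)$ is also the growth rate of $\mu(G(R))$.

\begin{claim}{Lemma 1.2}
Put $v(R)=\fm(B_R(p))/\fm(B_1(p))$ and $u(R)=\ln v(R+2d+3)$. Then $u$ is subadditive. Consequently $u(R)/R\to h(X)$, and for all $r,R>0$,
$$h(X)\le\frac{u(R)}R\le\frac{u(r)}r+\frac{u(r)}R.$$
\end{claim}

\begin{proof}
A maximal $2$-separated subset of $Gp\cap B_{a+d}(p)$ has at most $v(a+d+1)$ points, and the balls of radius $b+d+2$ about them cover $B_{a+b}(p)$. So $v(a+b)\le v(a+d+1)v(b+d+2)$. Take $a=R+d+2$ and $b=r+d+1$. The remaining assertions hold for any nonnegative, nondecreasing, subadditive function.
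\end{proof}

\begin{claim}{Lemma 1.3 (\cite[Theorem I.8.10]{BH})}
If $X$ is simply connected, $G$ is discrete and $r\ge3d$, then $G$ is presented by the generating set $G(r)$ and the relations $ab=c$ which hold among $a,b,c\in G(r)$.
\end{claim}

\subsection*{b. Spaces with a lower Ricci curvature bound}

For $M\in\cM(n,d)$, the universal cover is a simply connected $\op{RCD}(-(n-1),n)$ space (\cite{MW}, \cite{W1}). Any sequence of such covers, with normalized measures, has a subsequence converging in the pointed measured sense to a space of the same class, and we may also assume (0.7). The limit measure is $G$-invariant and gives no mass to spheres, $\op{diam}(Y/G)\le d$, and $G$ is a Lie group (\cite{CN}, \cite{GS}, \cite{So}). See \cite[Section 2]{DSZZ} for this background. The only other use of curvature is the generalized Margulis lemma, in the following form.

\begin{claim}{Theorem 1.4 (\cite[Theorem 1]{KW}, \cite[Theorem 1.1]{DSZZ})}
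There are $\epsilon_0(n)>0$ and $C_0(n)\in\mathbb N$ with the following property. If $M\in\cM(n,d)$ and $H\subset\pi_1(M)$ is generated by elements with $|\gamma|\le\epsilon_0$, then some subgroup of index at most $C_0$ in $H$ has a central series of length at most $n$ with cyclic factors.
\end{claim}

\subsection*{c. Lie groups with nilpotent identity component}

We identify a simply connected nilpotent Lie group $L$ with its Lie algebra $\fl$ by the exponential map. The product is then the Baker--Campbell--Hausdorff (BCH) polynomial, automorphisms are linear, and Haar measure is Lebesgue measure.

We use Malcev's theory as presented in \cite[Chapter II]{Ra}. If $N$ is finitely generated and nilpotent, then $N/\op{Tor}(N)$ is a lattice in a simply connected nilpotent Lie group, its Malcev completion. Every homomorphism $N\to L$ extends to this completion. The logarithms of a lattice in $L$ span a lattice in $\fl$ over $\Z$, so an automorphism preserving a lattice in $L$ has integer trace.

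Let $E$ be a Lie group with identity component $L$, and let $m=\dim L$. Choose a composition series $\fl=\fl_1\supset\dots\supset\fl_{s+1}=0$ for the adjoint action of $E$. The normal subgroup $L$ acts unipotently, so its fixed vectors in each irreducible factor form a nonzero $E$-invariant subspace. Thus $L$ acts trivially on the factors, and $[\fl,\fl_j]\subset\fl_{j+1}$.

Fix an inner product and write $\fl_j=V_j\oplus\fl_{j+1}$ orthogonally. Then $\op{Ad}(g)$ is block triangular, and its diagonal part is $\rho_E(\bar g)$, where $\bar g=gL$. We abbreviate $J(\lambda)=J(\rho_E(\lambda))$, and let $\op{vol}$ be the left Haar measure on $E$ extending Lebesgue measure.

\begin{claim}{Lemma 1.5}
{\rm(1.5.1)} Let $S\subset E$ be compact, with image $\bar S\subset E/L$. There is a compact set $\Omega\subset L$ such that, for all $k$, the set $S^k$ is covered by at most
$$\Big(C(m)\sum_{\lambda\in\bar S}J(\lambda^{-1})\Big)^k$$
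left translates of $\Omega$. The constant $C(m)$ does not depend on $S$.

\noindent{\rm(1.5.2)} For each compact identity neighborhood $B\subset L$ there is $c>0$ such that $\op{vol}(BgB)\ge c\,J(\bar g^{-1})$ for all $g\in E$.
\end{claim}

\begin{proof}
(1.5.1) Choose lifts $g_\lambda$ of the finitely many $\lambda\in\bar S$, and a compact $K\subset L$ with $S\subset\bigcup Kg_\lambda$. Let $D_t$ multiply $V_j$ by $t^{3^j}$, and let $\Omega=D_t(Q)$, where $Q$ is the closed unit ball of $\fl$.

Work in the coordinate $D_t^{-1}x$ and let $t\to\infty$. Since $[V_j,V_l]\subset\fl_{\max(j,l)+1}$, the bracket tends to zero. So the group law tends to vector addition, uniformly on compact sets. Also $K$ shrinks to $0$, and $\op{Ad}(g_\lambda^{-1})$ tends to $\rho_E(\lambda^{-1})$. Hence, for large $t$, the set $g_\lambda^{-1}\Omega Kg_\lambda$ lies in the $\frac14$-neighborhood of the ellipsoid $\rho_E(\lambda^{-1})Q$.

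Cover this ellipsoid by at most $C(m)J(\lambda^{-1})$ balls of radius $\frac12$. For large $t$, each concentric ball of radius $\frac34$ lies in the left translate of $\Omega$ by its center. Fix such a $t$. We have found $W\subset E$ with
$$\Omega S\subset W\Omega,\qquad\#W\le C(m)\sum_{\lambda\in\bar S}J(\lambda^{-1}).$$
By induction, $S^k\subset\Omega S^k\subset W^k\Omega$.

(1.5.2) Put $A=\op{Ad}(g^{-1})$, so that $\op{vol}(BgB)=\op{vol}(A(B)\cdot B)$. Choose orthonormal bases $(e_{jl})_l$ and $(e'_{jl})_l$ of $V_j$ with $\rho_E(\bar g^{-1})e_{jl}=\sigma_{jl}e'_{jl}$ and $\sigma_{jl}>0$. Define $\Phi:\R^m\to L$ by
$$\Phi(x)=A\Big(\sum_{\sigma_{jl}>1}x_{jl}e_{jl}\Big)\cdot\Big(\sum_{\sigma_{jl}\le1}x_{jl}e'_{jl}\Big).$$
The $V_j$-component of $\Phi(x)$ is $\sum_l\max\{1,\sigma_{jl}\}x_{jl}e'_{jl}$ plus a polynomial in the variables $x_{j'l}$ with $j'<j$. So $\Phi$ is injective, and its Jacobian has constant absolute value $J(\bar g^{-1})$. It maps a cube whose size depends only on $B$ into $A(B)\cdot B$.
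\end{proof}

\subsection*{d. Bounded sequences}

Fix a nonprincipal ultrafilter $\omega$ on $\mathbb N$. The phrase ``for almost all $i$'' refers to $\omega$, and so does $\lim$ in Sections 3 and 4. We identify sequences which agree for almost all $i$. Real sequences then form an ordered field ${}^*\R$. The following principle is proved by choosing a counterexample for each $i$ that has one.

\begin{note}{(1.6)}
Let $P_i$ be a property of elements of a nonempty set $Z_i$. Suppose that for every sequence $z_i\in Z_i$, the property $P_i(z_i)$ holds for almost all $i$. Then for almost all $i$, $P_i$ holds on all of $Z_i$.
\end{note}

\begin{claim}{Lemma 1.7}
Let $z_i\in\R^D$, and let $\mathcal P$ be a family of polynomials, each of which vanishes at $z_i$ for almost all $i$. Then for almost all $i$, all members of $\mathcal P$ vanish at $z_i$.
\end{claim}

\begin{proof}
By the Hilbert basis theorem, the ideal generated by $\mathcal P$ is generated by finitely many members of $\mathcal P$.
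\end{proof}

Assume (0.7), with approximation maps $\phi_i:\Gamma_i\to G$. Let $\hat\Gamma(R)$ be the set of sequences $\gamma=(\gamma_i)$ with $\gamma_i\in\Gamma_i(R)$, and let $\hat\Gamma=\bigcup_R\hat\Gamma(R)$. By (1.1), $\hat\Gamma(3d)$ generates the group $\hat\Gamma$. By the definition of equivariant convergence,
$$\phi:\hat\Gamma\to G,\qquad\phi(\gamma)=\lim\nolimits_\omega\phi_i(\gamma_i),$$
is a surjective homomorphism with $|\phi(\gamma)|=\lim_\omega|\gamma_i|$. For subgroups $H_i\subset\Gamma_i$ we define $\hat H\subset\hat\Gamma$ and $\hat H(R)$ in the same way.

\section*{2. Proofs of Theorems 0.3 and 0.4 by Assuming Theorem 0.9}

\begin{claim}{Lemma 2.1}
Let $X$ and $G$ be as in Section 1a, and $E$ as in Section 1c. Let $\Psi:G\to E$ be a proper continuous homomorphism which induces a surjection $G\to E/L$. Put $Z(R)=\sum_{|\lambda|\le R}J(\lambda)$, where $\lambda$ runs over $E/L$. Then
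$$h(X)\le\liminf_{R\to\infty}\frac{\ln Z(R)}R.$$
If $\Psi$ is onto, then $h(X)=\lim_{R\to\infty}\frac1R\ln Z(R)$.
\end{claim}

\begin{proof}
Apply (1.5.1) to $S=\Psi(G(r+2d))$, noting that $|\lambda^{-1}|=|\lambda|$. The preimage of a left translate of $\Omega$ lies in a left translate of the compact set $\Psi^{-1}(\Omega^{-1}\Omega)$. So by (1.1),
$$\mu(G(kr))\le\mu(\Psi^{-1}(\Omega^{-1}\Omega))\cdot\big(C(m)Z(r+2d)\big)^k.$$
Letting $k\to\infty$ gives $h(X)\le\frac1r\ln(C(m)Z(r+2d))$. Now let $r\to\infty$.

If $\Psi$ is onto, then $\Psi_*\mu$ is a left Haar measure on $E$. Take $B$ as in (1.5.2), and $R_1$ with $\Psi^{-1}(B)\subset G(R_1)$. For each $\lambda$ with $|\lambda|\le R$, choose a lift $g_\lambda\in G(R)$. The sets $\Psi^{-1}(B\Psi(g_\lambda)B)$ are disjoint and lie in $G(R+2R_1)$. By (1.5.2), $\mu(G(R+2R_1))\ge c'Z(R)$ with $c'>0$ independent of $R$.
\end{proof}

Theorem 0.8 is Lemma 2.1 for the projection $G\to G/T$.

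\begin{proof}[Proof of Theorem 0.4 by assuming Theorem 0.9]
It suffices to show that every subsequence has a further subsequence along which the inequalities hold. So we may assume (0.7) and the conclusions of Theorem 0.9. For $\lambda\in\Lambda$ put $J(\lambda)=J(\rho_{G/T}(\lambda))$, and let
$$Z_i(R)=\sum_{|\lambda|_i\le R}J(\lambda),\qquad P_i=\limsup_{R\to\infty}\frac{\ln Z_i(R)}R.$$
By (0.9.2), using $\rho_{E_i}$ in place of $\rho_{G/T}$ changes $J$ by a factor bounded independently of $\lambda$.

Fix $\delta>0$. The kernel of $\Lambda\to G/G_0$ is finite, so Theorem 0.8 and (0.9.3) give, for large $i$,
$$(1+\delta)^{-1}h(Y)\le P_i\le(1+\delta)h(Y).\eqno(2.2)$$
By (0.9.1), $\Psi_i$ is proper. Lemma 2.1 therefore gives
$$h(M_i)\le P_i.\eqno(2.3)$$

For the opposite estimate, choose $r$ so that $r'=r+2d+R_0\le(1+\delta)r$. Let $i$ be so large that (0.9.4) holds on $\Gamma_i(r+2d)$. If $|\lambda|_i\le kr$, then by (1.1) $\lambda$ has a lift $\gamma=\gamma_1\cdots\gamma_k$ with $\gamma_j\in\Gamma_i(r+2d)$. Put
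$$W_\lambda=N_i(R_0)\gamma_1\,N_i(R_0)\gamma_2\cdots N_i(R_0)\gamma_k\subset\pi_i^{-1}(\lambda)\cap\Gamma_i(kr').$$
Applying (0.9.4) $k$ times gives $B_i\Psi_i(\gamma)\subset\Psi_i(W_\lambda)B_i$. By (1.5.2),
$$\#W_\lambda\cdot\op{vol}(B_i^2)\ge\op{vol}(B_i\Psi_i(\gamma)B_i)\ge c_iJ(\lambda),$$
where $c_i>0$ is independent of $k$ and $\lambda$. Summing over $\lambda$ gives $\#\Gamma_i(kr')\ge c_i'Z_i(kr)$ for all $k$. Hence
$$h(M_i)\ge(1+\delta)^{-1}P_i.\eqno(2.4)$$
The theorem follows from (2.2)--(2.4) with $\delta$ small.
\end{proof}

\begin{proof}[Proof of Corollary 0.5]
Suppose the estimate fails for $(M_i,\tilde p_i)$ and $R_i\to\infty$. We may assume (0.7) and convergence of the normalized measures. Let $u_i$ and $u$ be the functions of Lemma 1.2 for $\tilde M_i$ and $Y$. Then $u_i(r)\to u(r)$ for each $r$. With $R_i'=R_i-2d-3$ we have
$$h(M_i)\le\frac{u_i(R_i')}{R_i'}\le\frac{u_i(r)}r+\frac{u_i(r)}{R_i'}.$$
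Let $i\to\infty$ and then $r\to\infty$. By Theorem 0.4, both $h(M_i)$ and $u_i(R_i')/R_i$ tend to $h(Y)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem 0.3 by assuming Theorem 0.9]
(0.3.1) Suppose $0<h(M_i)\to0$, and pass to a subsequence whose universal covers converge to $Y$. The lower bound in Theorem 0.4 gives $h(Y)=0$. The upper bound then gives $h(M_i)=0$ for large $i$, a contradiction.

(0.3.2) Take any sequence $M_i\in\cM(n,d)$ with $h(M_i)=0$, and pass to a subsequence as in Theorem 0.9. Then $h(Y)=0$. Let $\rho=\rho_{G/T}$, and let $Z(R)$ be the sum in Theorem 0.8. If $z$ is an eigenvalue of $\rho(\lambda)$, then
$$|z|^k\le J(\rho(\lambda^k))\le Z(k|\lambda|)\qquad\text{for all }k,$$
so $|z|\le1$. By (0.9.1) and (0.9.2), the traces of $\rho$ are therefore integers in $[-n,n]$.

Burnside's argument now shows that $\rho(\Lambda)$ is finite. Indeed, the algebra spanned by $\rho(\Lambda)$ is semisimple, so its trace form is nondegenerate. If $\rho(\lambda_1),\dots,\rho(\lambda_l)$ is a basis of it, then $\rho(\lambda)$ is determined by the numbers $\op{tr}\rho(\lambda\lambda_j)$, which take finitely many values.

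Let $\Lambda'=\ker\rho\subset\Lambda$ and $\Gamma_i'=\pi_i^{-1}(\Lambda')$. By (0.9.2), $\Psi_i(\Gamma_i')$ acts trivially on each of the at most $n$ composition factors of the Lie algebra of $L_i$. By (0.9.1), $N_i/\op{Tor}(N_i)$ lies in the $n$-th center of $\Gamma_i'/\op{Tor}(N_i)$.

It remains to obtain finiteness. Consider pairs $(\Lambda,\Lambda')$ consisting of a finitely presented group and a normal subgroup of finite index. Call such a pair a type of $M$ if there is an epimorphism $\pi_1(M)\to\Lambda$ with finitely generated nilpotent kernel $N$, such that $N/\op{Tor}(N)$ lies in the $n$-th center of $\Gamma'/\op{Tor}(N)$, where $\Gamma'$ is the preimage of $\Lambda'$. We have shown that every sequence of spaces of zero entropy in $\cM(n,d)$ has a subsequence with a common type.

There are countably many pairs up to isomorphism; enumerate them. If for each $k$ some $M_k$ of zero entropy had none of the first $k$ types, no subsequence of $(M_k)$ would have a common type. So finitely many types suffice. Let $\mathcal F$ consist of the groups $\Lambda$ occurring in them, and let $w$ bound the indices $[\Lambda:\Lambda']$. These groups are quotients of groups of subexponential growth, so they have subexponential growth.

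(0.3.3) If $\Lambda=\Gamma/N$ is not virtually nilpotent, then $\Lambda$ and $\Gamma$ have intermediate growth, by \cite{Gr} and (0.3.1). Otherwise fix a nilpotent subgroup $\Lambda''\subset\Lambda'$ of finite index, depending only on the type, and enlarge $w$ so that $[\Lambda:\Lambda'']\le w$. By (0.3.2), the preimage of $\Lambda''$ in $\Gamma/\op{Tor}(N)$ is nilpotent. Its preimage in $\Gamma$ meets the centralizer of $\op{Tor}(N)$ in a nilpotent subgroup of finite index.
\end{proof}

\section*{3. Outline of Proof of Theorem 0.9}

The convergence (0.7) sees only bounded parts of $\Gamma_i$, whereas Theorem 0.9 concerns the whole group. We must rule out that $N_i$ closes up at a scale tending to infinity, as $(\Z/k)^2$ does in Remark 0.6. The proof has three steps.

First we construct $N_i$ and $\Lambda$ (Lemma 3.1). Next we map larger and larger balls of $N_i$ homomorphically into Lie groups $L_i$ close to $G_0/T$ (Lemma 3.3). Finally we extend these local maps to $\Gamma_i$. The obstructions to this extension come from the identities among the relators of $\Lambda$. There may be infinitely many of them, but each is a polynomial condition on a bounded number of parameters, and so Lemma 1.7 disposes of them all at once.

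The first step is a variant of \cite[Theorem 3.10]{FY} and \cite[Theorems 6 and 7]{KW}; see also \cite{W2}. We prove the version that we need.

\begin{claim}{Lemma 3.1}
Assume {\rm(0.7)}. There are $r_0\ge3d$, a finitely presented group $\Lambda$, a finite set $\Sigma\subset\Lambda$ and, for almost all $i$, epimorphisms $\pi_i:\Gamma_i\to\Lambda$ with $\pi_i(\Gamma_i(r_0))=\Sigma$, such that:

\noindent{\rm(3.1.1)} $N_i=\ker\pi_i$ is generated by $N_i(r_0)$ and has a central series of length at most $n$ with cyclic factors.

\noindent{\rm(3.1.2)} $\phi(\hat N)=G_0$; in particular $G_0$ is nilpotent of class at most $n$. The maps $\pi_i$ induce an isomorphism $\hat\Gamma/\hat N\cong\Lambda$, and $\phi$ induces an epimorphism $\Lambda\to G/G_0$ with finite kernel.

\noindent{\rm(3.1.3)} For each $\delta>0$ there is $C$ such that the inequalities in {\rm(0.9.3)} hold for almost all $i$.
\end{claim}

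\begin{proof}
Let $U\subset G_0$ be a compact symmetric identity neighborhood on which $|g|<\epsilon_0$. Put $U_i=\{\gamma\in\Gamma_i(\epsilon_0):\phi_i(\gamma)\in U\}$ and $H_i=\langle U_i\rangle$. If $\phi(\gamma)$ lies in the interior of $U$, then $\gamma_i\in U_i$ for almost all $i$. This interior generates $G_0$ and $\phi$ is onto, so $\phi^{-1}(G_0)\subset\hat H$. Since $G_0$ is normal, (1.6) shows that, for almost all $i$, we have $\gamma U_i\gamma^{-1}\subset H_i$ for all $\gamma\in\Gamma_i(3d)$. Thus $H_i$ is normal.

Let $r=\max\{3d,\epsilon_0\}$. Since $G_0$ is open, (1.6) shows that, for almost all $i$, the map $\gamma\mapsto\phi_i(\gamma)G_0$ on $\Gamma_i(r)$ respects the relations of Lemma 1.3. It extends to a homomorphism $\Gamma_i\to G/G_0$ which kills $H_i$. On $\hat\Gamma$ these homomorphisms induce $\gamma\mapsto\phi(\gamma)G_0$, because they do so on generators. Therefore $\hat H=\phi^{-1}(G_0)$.

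Let $a=C_0!$, and let $N_i$ be generated by the $a$-th powers in $H_i$. It is normal in $\Gamma_i$ and lies in the subgroup given by Theorem 1.4. So it has the required central series, and $[H_i:N_i]\le C_0a^n$. By Schreier's lemma, $N_i$ is generated by $N_i(r_0)$, where $r_0=\max\{3d,2C_0a^n\epsilon_0\}$. Moreover $\hat N$ has finite index in $\hat H$. A connected Lie group is generated by divisible subgroups, and hence has no proper subgroup of finite index. Thus $\phi(\hat N)=G_0$.

The map $\hat\Gamma/\hat N\to G/G_0$ has finite kernel, and $G(r_0)$ meets finitely many components. So the image $\Sigma_i$ of $\Gamma_i(r_0)$ in $\Gamma_i/N_i$ has bounded cardinality for almost all $i$. By Lemma 1.3 and (3.1.1), $\Gamma_i/N_i$ is presented by $\Sigma_i$ and some relations of the form $xy=z$. Only finitely many such presentations exist, so one of them occurs for almost all $i$. This defines $\Lambda$, $\Sigma$ and $\pi_i$.

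By (1.1), for each $R$ the set $\pi_i(\Gamma_i(R))$ lies in a finite set independent of $i$. So for $\gamma\in\hat\Gamma$ the value $\pi_i(\gamma_i)$ is the same for almost all $i$. This gives an epimorphism $\hat\Gamma\to\Lambda$ with kernel $\hat N$, and proves (3.1.2).

The fiber of $\hat\Gamma$ over $\lambda$ is mapped by $\phi$ onto a component of $G$. Hence $\lim|\lambda|_i=|\lambda|$ for each $\lambda$. Fix $r>0$. The elements with $|\lambda|\le r+2d$ or $|\lambda|_i\le r+2d$ lie in a finite set independent of $i$, on which the two lengths differ by at most $1$ for almost all $i$. By (1.1), if one of the two lengths of an arbitrary $\lambda$ is at most $kr$, then the other is at most $k(r+2d+1)$. Taking $r$ large proves (3.1.3).
\end{proof}

Let $L=G_0/T$, identified with its Lie algebra $\fl$. Put $m=\dim\fl$, and fix a Euclidean norm on $\fl$ with closed unit ball $B$. Let $\theta:\hat N\to L$ be the epimorphism $x\mapsto\phi(x)T$. Then $\theta(x)=\lim\theta_i(x_i)$, where $\theta_i(y)=\phi_i(y)T$ if $\phi_i(y)\in G_0$, and $\theta_i(y)=0$ otherwise.

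Each $\theta(\hat N(R))$ is bounded. Since $T$ is compact, the preimage of any bounded set lies in some $\hat N(R)$. Fix $R_0$ with $\theta^{-1}(B)\subset\hat N(R_0)$. Finitely many left translates of $\{g\in G_0:|g|<1\}$, say $\kappa(R)$ of them, cover $G_0(R)$. By (1.6), for each $R$ and almost all $i$,
$$\#N_i(R)\le\kappa(R)\,\#N_i(1).\eqno(3.2)$$

The second step is the following lemma. Let ${}^*\fl$ be the ${}^*\R$-vector space of sequences in $\fl$.

\begin{claim}{Lemma 3.3}
There are maps $\psi_i:N_i\to\fl$ and Lie brackets $[\,,]_i$ on the vector space $\fl$, nilpotent of class at most $n$ and with $\lim[\,,]_i=[\,,]$, having the following properties. Let $L_i$ be $\fl$ with the BCH product of $[\,,]_i$, and let ${}^*L$ be ${}^*\fl$ with the resulting termwise product.

\noindent{\rm(3.3.1)} $\psi=(\psi_i):\hat N\to{}^*L$ is a homomorphism, and $\lim\psi_i(x_i)=\theta(x)$ for $x\in\hat N$. The image of $\psi$ spans ${}^*\fl$.

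\noindent{\rm(3.3.2)} For each $\gamma\in\hat\Gamma$ there is a unique sequence $A(\gamma)$ of automorphisms of $L_i$ with $\psi(\gamma x\gamma^{-1})=A(\gamma)\psi(x)$ for all $x\in\hat N$. The map $A$ is a homomorphism, and $\lim A(\gamma)=\op{Ad}(\phi(\gamma)T)$. For $x\in\hat N$, $A(x)$ is conjugation by $\psi(x)$.
\end{claim}

Nilpotent Lie models with converging structure constants have been built from the nilprogressions of Breuillard, Green and Tao (\cite{BGT}) by Zamora (\cite{Za}), and at large scales by Wang (\cite{W3}). We need the equivariance (3.3.2) and a uniqueness property (Lemma 4.4), and we give a direct proof. It adapts two classical devices: Lazard's expression of Lie operations by group words, and Bogolyubov's use of characters to linearize sets of small doubling.

\section*{4. Proof of Theorem 0.9}

\subsection*{a. Additive functions}

In this subsection and the next, a word is an element of a finitely generated free nilpotent group of class $n$. It has a logarithm in the free nilpotent rational Lie algebra, and it can be evaluated in $N_i$, $\hat N$ and $L$. A \emph{linear identity} is an equation $\sum_jm_j\log w_j=0$, where the $m_j$ are integers and the $w_j$ are words.

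A sequence of functions $f_i:N_i\to\R$ defines a map $f:\hat N\to{}^*\R$. We call $f$ \emph{additive} if
$$\sum_jm_jf(w_j(y_1,\dots,y_s))=0$$
for every linear identity and all $y_1,\dots,y_s\in\hat N$. For example, this implies $f(y^k)=kf(y)$.

Consider the free nilpotent group on $x,y$. The Malcev coordinates of $\exp(\log x+t\log y)$ and $\exp(t[\log x,\log y])$ are rational polynomials in $t$ with integer values at $t=0$. Let $q\ge1$ be a common denominator of their coefficients. Then there are words $\tau_y(x)$ and $\beta(x,y)$ with
$$\log\tau_y(x)=\log x+q\log y,\qquad\log\beta(x,y)=q[\log x,\log y].$$
Comparing logarithms, we see that
$$\tau_y\tau_z=\tau_z\tau_y,\qquad\tau_{y^{-1}}\tau_y=\op{id},\qquad\prod_j\tau_{w_j}^{m_j}=\op{id}\ \text{ if }\sum_jm_j\log w_j=0.\eqno(4.1)$$
These are laws of free nilpotent groups, so they hold in $N_i$. Thus the maps $\tau_y$, $y\in N_i$, generate an \emph{abelian} group $\mathcal T_i$ of permutations of $N_i$.

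\begin{claim}{Lemma 4.2}
For every linear functional $\xi$ on $\fl$ there is an additive $f$ with $\lim f_i(y_i)=\xi(\theta(y))$ for all $y\in\hat N$.
\end{claim}

\begin{proof}
Say that functions $u_i:N_i\to\mathbb C$ represent $u\in C_c(\fl)$ if they are supported in $N_i(R)$ for a fixed $R$, and $\lim u_i(x_i)=u(\theta(x))$ for all $x\in\hat N$. Every $u$ is represented by the restriction of $u\circ\theta_i$ to a large ball. Two representatives of $u$ differ by functions tending uniformly to zero. So by (3.2),
$$I(u)=\lim\frac1{\#N_i(1)}\sum_{x\in N_i}u_i(x)$$
is finite and depends only on $u$. The functional $I$ is positive and nonzero. It is left invariant on $L$ because $\theta$ is an epimorphism. Hence it is a multiple of the Lebesgue integral.

We claim that, given $R\ge1$ and $\delta>0$, for almost all $i$ there is a character $\chi_i$ of $\mathcal T_i$ with
$$\big|\chi_i(\tau_y)-e^{\sqrt{-1}\,\xi(\theta_i(y))}\big|<3\delta\qquad\text{for all }y\in N_i(R).\eqno(4.3)$$

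Choose $R'\ge R$, independent of $i$, such that $\tau_y(x)\in N_i(R')$ for $x,y\in N_i(R)$. Put $\delta'=\delta/\sqrt{2\kappa(R')}$ and $\zeta_i(y)=e^{\sqrt{-1}\,\xi(\theta_i(y))/q}$. Take a nonzero $b\in C_c(\fl)$ and let
$$u(v)=e^{\sqrt{-1}\,\xi(v)/q^2}\,b(v/t).$$
If $t$ is large, then for all $z$ in the bounded set $\theta(\hat N(R'))$,
$$\big\|u(\cdot+qz)-e^{\sqrt{-1}\,\xi(z)/q}u\big\|_{L^2}<\delta'\|u\|_{L^2}.$$
Let $u_i$ represent $u$. Since $\theta(\tau_y(x))=\theta(x)+q\theta(y)$, the functions $u_i\circ\tau_{y_i}$ represent $u(\cdot+q\theta(y))$ for each $y\in\hat N$. By the description of $I$ and (1.6), for almost all $i$,
$$\|u_i\circ\tau_y-\zeta_i(y)u_i\|_{\ell^2}<\delta'\|u_i\|_{\ell^2}\qquad\text{for all }y\in N_i(R').$$

The group $\mathcal T_i$ acts unitarily on $\ell^2(N_i)$. Let $\mu_i$ be the spectral measure of $u_i/\|u_i\|$, a probability measure on the dual of $\mathcal T_i$. Then $\int|\chi(\tau_y)-\zeta_i(y)|^2d\mu_i(\chi)<\delta'^2$ for all $y\in N_i(R')$. Summing over $y$, we find a character $\chi$ with
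$$\sum_{y\in N_i(R')}|\chi(\tau_y)-\zeta_i(y)|^2<\delta'^2\,\#N_i(R')\le\tfrac12\delta^2\,\#N_i(R).$$
Call $y\in N_i(R')$ bad if $|\chi(\tau_y)-\zeta_i(y)|\ge\delta$. Fewer than $\frac12\#N_i(R)$ elements are bad.

Now let $y\in N_i(R)$ be arbitrary. Since $\tau_y$ is injective, there is $x\in N_i(R)$ such that neither $x$ nor $x'=\tau_y(x)$ is bad. By (4.1), $\tau_{x'}=\tau_x\tau_y^q$. So $\chi(\tau_y)^q$ is within $2\delta$ of $\zeta_i(x')/\zeta_i(x)$. By (1.6), for almost all $i$ this quotient is within $\delta$ of $\zeta_i(y)^q$, uniformly in $x,y\in N_i(R)$. Thus $\chi_i=\chi^q$ satisfies (4.3).

For each $i$, take the largest $k\le i$ for which (4.3) can be satisfied with $R=k$ and $\delta=1/k$, and choose a corresponding $\chi_i$. This $k$ tends to infinity along $\omega$. Let $f_i(y)$ be an argument of $\chi_i(\tau_y)$ nearest to $\xi(\theta_i(y))$. Then $\lim f_i(y_i)=\xi(\theta(y))$ for all $y\in\hat N$.

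Finally, evaluate a linear identity on elements of $\hat N$. By (4.1), $\sum m_jf_i(w_j)\in2\pi\Z$. The limit of this sum is $\xi(\sum m_j\theta(w_j))$, which is $0$ because linear identities hold in $L$. So the sum vanishes for almost all $i$.
\end{proof}

Apply Lemma 4.2 to a basis of the dual of $\fl$. We obtain $\psi=(\psi_i):\hat N\to{}^*\fl$ with additive coordinates and $\lim\psi=\theta$. Fix $a_1,\dots,a_m\in\hat N$ whose images under $\theta$ form a basis of $\fl$. Then the $\psi(a_k)$ form a basis of ${}^*\fl$.

\begin{claim}{Lemma 4.4}
Every additive $f$ has the form $\ell\circ\psi$, where $\ell$ is a ${}^*\R$-linear functional on ${}^*\fl$.
\end{claim}

\begin{proof}
After subtracting such a function, we may assume that $f(a_k)=0$ for all $k$. We must show that $f=0$. Put $\nu(x,y)=\tau_y(x^q)$, so that $\log\nu(x,y)=q\log x+q\log y$. Let $b\in{}^*\R$ be the sequence $\max_{N_i(R_0)}|f_i|$. It is the maximum of $|f|$ on $\hat N(R_0)$, and it is attained.

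Given $x\in\hat N$, choose an integer $k\ge1$ and $y\in\theta^{-1}(B)$ with $\theta(x)+k\theta(y)=0$. Then both $y$ and $\nu(x,y^k)$ lie in $\hat N(R_0)$. Since $f(\nu(x,y^k))=qf(x)+qkf(y)$, we get $|f(x)|\le(k+1)b$. So it suffices to show that $b=0$.

Suppose $b\ne0$. Then $\bar f=\lim f/b$ is a real-valued function on $\hat N$. It respects linear identities, it is not identically zero, and $|\bar f|\le1$ on $\theta^{-1}(B)$. Since $\bar f(x^k)=k\bar f(x)$, it vanishes on the subgroup $\ker\theta$. If $\theta(x)=\theta(y)$, then $\nu(x,y^{-1})\in\ker\theta$, and so $\bar f(x)=\bar f(y)$.

Thus $\bar f=g\circ\theta$ for a function $g$ on $\fl$, and
$$qg(v+v')=g(qv+qv')=qg(v)+qg(v').$$
Being bounded on $B$, the function $g$ is linear. It vanishes on a basis, so $\bar f=0$, a contradiction.
\end{proof}

\subsection*{b. The groups $L_i$}

\begin{proof}[Proof of Lemma 3.3]
If $\sum m_j\log w_j=0$, then also $\sum m_j\log\beta(w_j,y)=0$. Hence the coordinates of $\psi(\beta(x,y))$ are additive in $x$ for fixed $y\in\hat N$, and likewise in $y$ for fixed $x$. Define a ${}^*\R$-bilinear map $[\,,]_*=([\,,]_i)$ on ${}^*\fl$ by requiring
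$$\psi(\beta(x,y))=q[\psi(x),\psi(y)]_*\eqno(4.5)$$
for $x,y\in\{a_1,\dots,a_m\}$. Lemma 4.4, applied to each variable in turn, shows that (4.5) holds for all $x,y\in\hat N$. Taking limits gives $\lim[\,,]_i=[\,,]$.

Let $P$ be a Lie monomial of degree $k$, and let $w_P$ be the word obtained by replacing each bracket by $\beta$. Then $\log w_P=q^{k-1}P(\log x_1,\dots,\log x_s)$. By (4.5) and induction,
$$\psi(w_P(x_1,\dots,x_s))=q^{k-1}P_*(\psi(x_1),\dots,\psi(x_s)),$$
where $P_*$ is computed with $[\,,]_*$. So any rational linear relation among Lie monomials and logarithms of words in the free nilpotent Lie algebra becomes a linear identity after clearing denominators. It therefore remains true with $\psi$ and $[\,,]_*$ in place of $\log$ and $[\,,]$.

Apply this to antisymmetry, the Jacobi identity and the vanishing of monomials of degree $n+1$, evaluated on the $a_k$. We find that $[\,,]_i$ is a nilpotent Lie bracket of class at most $n$ for almost all $i$. For the remaining $i$, use $[\,,]$. Applying it to the BCH formula for $\log(xy)$ shows that $\psi$ is a homomorphism. This proves (3.3.1).

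For $\gamma\in\hat\Gamma$, conjugation by $\gamma$ commutes with evaluation of words. So $x\mapsto\psi(\gamma x\gamma^{-1})$ has additive coordinates. By Lemma 4.4 it equals $A(\gamma)\circ\psi$ for a linear map $A(\gamma)$. This map is unique since $\psi(\hat N)$ spans, and it preserves $[\,,]_*$ by (4.5). The other assertions of (3.3.2) follow from uniqueness and from taking limits on the basis $\psi(a_k)$.
\end{proof}

\subsection*{c. Extension to the whole group}

\begin{proof}[Proof of Theorem 0.9]
Write $\Lambda=F/\mathcal R$, where $F$ is free on $s_1,\dots,s_a$ and $\mathcal R$ is the normal closure of $\varrho_1,\dots,\varrho_b$. Lift $F\to\Lambda$ to a homomorphism $\iota=(\iota_i):F\to\hat\Gamma$. Then $\iota(\mathcal R)\subset\hat N$.

Define homomorphisms $\alpha_i:F\to\op{Aut}(L_i)$ by $(\alpha_i(s_j))_i=A(\iota(s_j))$. Then $(\alpha_i(w))_i=A(\iota(w))$ for each $w\in F$. Define $v_{i,k}\in L_i$ by $(v_{i,k})_i=\psi(\iota(\varrho_k))$.

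\smallskip\noindent\emph{Step 1: construction of $E_i$.}
Consider any identity in $F$ of the form
$$\prod_lw_l\,\varrho_{k_l}^{e_l}\,w_l^{-1}=1,\qquad w_l\in F,\quad e_l=\pm1.$$
Applying $\psi\circ\iota$ and Lemma 3.3 gives, for almost all $i$,
$$\prod_l\big(\alpha_i(w_l)v_{i,k_l}\big)^{e_l}=1\quad\text{in }L_i.\eqno(4.6)$$
Let $z_i$ be the list consisting of the structure constants of $[\,,]_i$, the entries of the matrices $\alpha_i(s_j)^{\pm1}$, and the coordinates of the $v_{i,k}$. It lies in a Euclidean space independent of $i$, and (4.6) is a system of polynomial equations in $z_i$ whose coefficients do not depend on $i$. By Lemma 1.7, for almost all $i$, (4.6) holds for \emph{all} such identities simultaneously.

For these $i$ there is therefore a well defined homomorphism $c_i:\mathcal R\to L_i$ with
$$c_i(\varrho_k)=v_{i,k},\qquad c_i(w\varrho w^{-1})=\alpha_i(w)c_i(\varrho).$$
For each $\varrho\in\mathcal R$ we have $(c_i(\varrho))_i=\psi(\iota(\varrho))$. By (3.3.2), for almost all $i$, each $\alpha_i(\varrho_k)$ is conjugation by $v_{i,k}$. It follows that $\alpha_i(\varrho)$ is conjugation by $c_i(\varrho)$ for all $\varrho\in\mathcal R$.

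Thus in $L_i\rtimes_{\alpha_i}F$ the elements $c_i(\varrho)^{-1}\varrho$ centralize $L_i$. They form a discrete normal subgroup which meets $L_i$ trivially. Let $E_i$ be the quotient by this subgroup. It is a Lie group with identity component $L_i$, and $E_i/L_i=\Lambda$.

\smallskip\noindent\emph{Step 2: construction of $\Psi_i$.}
Let ${}^*E$ be the group of sequences in $E_i$. Every element of $\hat\Gamma$ has the form $x\,\iota(w)$ with $x\in\hat N$ and $w\in F$. Put
$$\Psi(x\,\iota(w))=\psi(x)\,w\in{}^*E.$$
This is well defined because $\psi(\iota(\varrho))=\varrho$ in ${}^*E$ for $\varrho\in\mathcal R$. It is a homomorphism by Lemma 3.3.

Choose a lift $w_\lambda\in F$ of each $\lambda\in\Sigma$. For $\gamma\in\Gamma_i(r_0)$ with $\pi_i(\gamma)=\lambda$, put
$$\Psi_i(\gamma)=\psi_i\big(\gamma\,\iota_i(w_\lambda)^{-1}\big)\,w_\lambda.$$
These maps induce $\Psi$ on $\hat\Gamma(r_0)$. By (1.6), for almost all $i$ they respect all relations of Lemma 1.3. So they extend to homomorphisms $\Psi_i:\Gamma_i\to E_i$, compatible with the projections to $\Lambda$. Since $\hat\Gamma(r_0)$ generates $\hat\Gamma$, the $\Psi_i$ induce $\Psi$ on all of $\hat\Gamma$. In particular they induce $\psi$ on $\hat N$, and $\Psi(\gamma)$ acts on ${}^*L$ by $A(\gamma)$.

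\smallskip\noindent\emph{Step 3: proof of {\rm(0.9.1)}.}
Let $\mathfrak n_i$ be the Lie algebra of the Malcev completion of $N_i$. By (3.1.1), $\dim\mathfrak n_i\le n$. There is a Lie algebra map $D_i:\mathfrak n_i\to(\fl,[\,,]_i)$ with $\Psi_i=D_i\circ\log$ on $N_i$. It is onto for almost all $i$, because $\psi(\hat N)$ spans. It suffices to show that $D_i$ is also injective for almost all $i$.

Otherwise choose linear functionals $\ell_i$ on $\mathfrak n_i$ which, for almost all $i$, do not vanish on $\ker D_i$. The sequence $\ell_i\circ\log$ is additive. By Lemma 4.4 and (1.6), there are functionals $\ell_i'$ on $\fl$ such that, for each $R$ and almost all $i$, the functional $\ell_i-\ell_i'\circ D_i$ vanishes on $\log N_i(R)$.

The set $\log N_i(r_0)$ generates $\mathfrak n_i$ as a Lie algebra. Evaluating the words $w_P$ of degree at most $n$ on $N_i(r_0)$, we see that $\log N_i(R)$ spans $\mathfrak n_i$ for some $R$ independent of $i$. Hence $\ell_i=\ell_i'\circ D_i$ for almost all $i$, a contradiction.

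\smallskip\noindent\emph{Step 4: proof of {\rm(0.9.2)}.}
Fix $w\in F$. For almost all $i$, the automorphism $\alpha_i(w)$ is conjugation by $\Psi_i(\iota_i(w))$. It preserves the lattice $\Psi_i(N_i)$, so its trace is an integer. By (3.3.2) these integers converge, and hence
$$\op{tr}\alpha_i(w)=\op{tr}\op{Ad}\big(\phi(\iota(w))T\big)$$
for almost all $i$. This is again a polynomial equation in $z_i$. By Lemma 1.7, for almost all $i$ it holds for all $w\in F$ at once. Then $\rho_{E_i}$ and $\rho_{G/T}$ are semisimple real representations of $\Lambda$ with the same character, so they are isomorphic.

\smallskip\noindent\emph{Step 5: proof of {\rm(0.9.4)}.}
Let $B_i$ be the unit ball $B$, viewed in $L_i$. Fix $r$, and take any sequences $v_i\in B$ and $\gamma_i\in\Gamma_i(r)$. Choose $x\in\hat N$ with $\theta(x)=\lim v_i$. Then $x\in\hat N(R_0)$. The group laws of $L_i$ converge to that of $L$, so $\lim\psi_i(x_i)^{-1}v_i=0$. The linear maps $A(\gamma^{-1})$ also converge. Hence
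$$\lim\ \Psi_i(x_i\gamma_i)^{-1}\,v_i\,\Psi_i(\gamma_i)=0\in\fl.$$
Thus $v_i\Psi_i(\gamma_i)\in\Psi_i(N_i(R_0)\gamma_i)B_i$ for almost all $i$. By (1.6), the inclusion in (0.9.4) holds on all of $\Gamma_i(r)$ for almost all $i$.

Finally choose $i_1<i_2<\cdots$ so that, for $i=i_k$, the diagram exists, (0.9.1) and (0.9.2) hold, the inequalities (3.1.3) hold for $\delta=1,\frac12,\dots,\frac1k$, and the inclusion of Step 5 holds for $r=k$. This is the required subsequence.
\end{proof}

\section*{5. No Index Bound in the Nilpotency Conjecture 0.2}

\begin{proof}[Proof of Theorem 0.10]
Subgroups of $w$-nilpotent groups are $w$-nilpotent. So, by taking products with a fixed flat torus, it suffices to treat $n=5$.

Let $T^2=\R^2/\Z^2$, and let $A$ be the automorphism $(x,y)\mapsto(y,x+y)$. Let $S_0$ be the circle $\{x=0\}$, and put $S_j=A^jS_0$ for $j\in\Z$. Let $t$ be the unit translation of $\R\times S^2$, let $D_0\subset\R\times S^2$ be a small open $3$-ball, and put
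$$D_j=t^jD_0,\qquad W=(\R\times S^2)\setminus\bigcup_jD_j.$$
The group $T^2\rtimes_A\Z$ acts on $T^2\times W$: the torus acts by translations, and the generator $f$ of $\Z$ acts by $f(z,y)=(Az,ty)$.

Let $V$ be the solid torus with boundary $T^2$ in which $S_0$ bounds a disc, with its standard $T^2$-action. Attach $V\times\partial D_0$ along $T^2\times\partial D_0$, and transport this attachment to every $T^2\times\partial D_j$ by $f^j$. We obtain a $5$-manifold $X$ without boundary on which $T^2\rtimes_A\Z$ acts smoothly, properly and cocompactly. Each isotropy group is trivial or one of the circles $S_j$.

Since $W$ is simply connected, van Kampen's theorem shows that $\pi_1(X)$ is the quotient of $\Z^2$ by the vectors $A^j(0,1)$. These include $(0,1)$ and $(1,1)$, so $X$ is simply connected. Give $X$ an invariant Riemannian metric, scaled so that $|\op{sec}|\le1$, and let $d=\op{diam}(X/\langle f\rangle)$.

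For each of the infinitely many primes $p\equiv\pm1\pmod5$, choose an integer $k$ with $k^2\equiv k+1\pmod p$. Let $C_p\subset T^2$ be the subgroup of order $p$ generated by $(1/p,k/p)$. Then $A$ acts on $C_p$ as multiplication by $k$. The group $C_p$ meets $S_0$ trivially, and being $A$-invariant, it meets every $S_j$ trivially. So $\Gamma_p=C_p\rtimes\langle f\rangle$ acts freely on $X$.

The closed manifold $M_p=X/\Gamma_p$ has $|\op{sec}|\le1$ and diameter at most $d$. Its fundamental group $\Gamma_p$ is virtually cyclic, so $h(M_p)=0$.

Suppose that $p>w$ and that $K\subset\Gamma_p$ is nilpotent of index at most $w$. Then $K$ contains $C_p$ and $f^{w!}$. Nilpotency forces $k^{w!}\equiv1\pmod p$, and hence $p$ divides $\det(A^{w!}-I)$. This integer is nonzero, because the eigenvalues of $A$ are $(1\pm\sqrt5)/2$. So for each $w$ only finitely many $\Gamma_p$ are $w$-nilpotent.
\end{proof}

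\begin{note}{Remark 5.1}
The groups $\Z_p\rtimes\Z$ with multiplier $2$ are mentioned as a possible obstacle to an index bound in \cite[Example 7.4]{CRX}, following \cite{KW}. Our multiplier depends on $p$, and we make no claim about multiplier $2$.

The examples also explain the quotient by $T$ in Theorem 0.8. The group $T^2\rtimes_A\Z$ acts cocompactly on $X$, and its adjoint representation has an eigenvalue larger than $1$, yet $h(X)=0$.
\end{note}

\end{document}
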